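\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title[Positivity for the vbMA equation]{A short proof of the positivity theorem for the vector bundle Monge--Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ballal and Pingali proved that MA-semi-positive solutions of the vector bundle Monge--Amp\`ere (vbMA) equation are MA-positive in rank two over surfaces, that the pointwise statement fails in rank at least three and dimension at least two, and that a restricted version holds for rank-two vortex bundles over three-folds. We give short proofs of all three results. The first follows by expanding the curvature in Pauli matrices, and the second by evaluating one test form along an explicit path of solutions. The third comes from an identity, valid in every dimension, which reduces it to the convexity of the squared length of a covector as a function of the covector and the metric.
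\end{abstract}
\maketitle

\section{\textbf{Introduction}}\label{sec:intro}

Let $V$ be a holomorphic vector bundle on a compact complex manifold $M$ of dimension $n$, and let $\eta>0$ be a volume form. The vector bundle Monge--Amp\`ere (vbMA) equation of Pingali \cite{Pin20} asks for a Hermitian metric $h$ whose Chern curvature satisfies
\begin{equation}\label{vbMA}
(i\Theta_h)^n=\eta\otimes\Id.
\end{equation}
In rank one this is the equation of the Calabi conjecture \cite{Yau78}, and over a curve it is the Hermitian--Einstein equation. Over surfaces it is closely related to the deformed Hermitian--Yang--Mills and $Z$-critical equations \cite{DMS20,KS24}. The role of the K\"ahler condition is played by MA-positivity, which gives openness in the method of continuity for indecomposable bundles \cite{Pin20}. A typical continuity path is
\begin{equation}\label{path}
(i\Theta_{h_t}+t\Omega\otimes\Id)^n=c_t\,\Omega^n\otimes\Id,\qquad t\geq0,
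\end{equation}
with $\Omega$ a K\"ahler form and $c_t>0$ a constant. A $C^2$ limit of MA-positive solutions is MA-semi-positive, so one needs an answer to the following question.

\medskip
\textbf{Question}: \emph{Does the equation force an MA-semi-positive solution to be MA-positive?}
\medskip

Ballal and Pingali \cite{BP24} showed that it does in rank two over surfaces. They also showed that, as a matter of linear algebra at a point, it does not when the rank is at least three and $n\geq2$, and that a restricted version holds for rank-two vortex bundles over three-folds. Their proofs proceed through Schur complements. For three-folds they expand a $4\times4$ determinant and determine its sign by a case analysis on a polygon of parameters. More recently, Chen and Ghosh \cite{CG26} constructed paths of pointwise solutions along which even ellipticity is lost, when the rank and the dimension are both at least three. This gives another proof of the negative result for $n\geq3$. It does not apply to surfaces, where ellipticity is preserved \cite{Pin20}.

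In this paper we reprove the whole theorem of Ballal and Pingali (Theorem \ref{main} below). For rank two over a surface, the equation implies that three numbers $\lambda_j$ satisfy $\sum\lambda_j^2<1$, and positivity follows by completing a square. For higher rank, a single path and a single test form cover all $n\geq2$. For vortex bundles, we write the MA-positivity form as a sum of non-negative terms (Proposition \ref{identity}). This last argument takes place at one point and needs no maximum principle. It also gives preservation along continuity paths in all dimensions, under a sign condition at one point of the path.

Several ingredients have earlier sources. The primitivity of the trace-free curvature in Section \ref{sec:rank2} is implicit in the proof of the Chern class inequality in \cite{Pin20}. In Section \ref{sec:higher} we follow \cite{CG26} in deforming the scalar solution through sparse curvature matrices, and we raise the dimension as in \cite{BP24,CG26}. In Section \ref{sec:vortex}, the bundles come from Garc\'ia-Prada's construction \cite{Gar93,Gar94}, and Lemma \ref{powers} is an integral form of a formula in \cite{BP24}. Lemma \ref{border} is the pointwise content of the description in \cite{Pin20} of the MA-positivity form through $\mathrm{ch}_{n+1}$ of a family of connections. The convexity we use is classical; see \cite{LR74}. All of these auxiliary statements are proved below.

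\section{\textbf{MA-positivity and the main theorem}}\label{sec:defs}

We work at a point, in a unitary frame. Thus $F=i\Theta$ is an $r\times r$ matrix of $(1,1)$-forms on $\mathbb C^n$ with $F_{kj}=\overline{F_{jk}}$. Forms of even degree commute, and we omit the wedge sign next to them. Volume forms are always positive, and $E_{jk}$ denotes a matrix unit. For an $r\times r$ matrix $\alpha$ of $(1,0)$-forms, put
\[
Q_F(\alpha)=\sum_{k=0}^{n-1}\Tr\big(i\alpha\wedge F^k\wedge\alpha^*\wedge F^{n-1-k}\big).
\]
After division by a volume form, this is a Hermitian form in $\alpha$.

\begin{defn*}[\cite{Pin20,BP24}]
$F$ is \emph{MA-positive} if $Q_F$ is positive definite, and \emph{MA-semi-positive} if $Q_F$ is positive semi-definite. The sets of $\Theta$ with these properties are denoted by $P(n,r)$ and $S(n,r)$ respectively. The set of $\Theta$ with $F^n=\eta\,\Id$ is denoted by $V(n,r,\eta)$.
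\end{defn*}

For invariant metrics on a vortex bundle, the linearised equation involves $Q_F$ only on a certain subspace $W$. \emph{Restricted-MA-(semi-)positivity} means that $Q_F$ is positive (semi-)definite on $W$. The bundles, the form $\Omega$ and the subspace $W$ are specified at the start of Section \ref{sec:vortex}.

\begin{thm}[Ballal--Pingali]\label{main}
Let $\eta$ be a volume form.
\begin{enumerate}
\item $V(2,2,\eta)\cap S(2,2)\subseteq P(2,2)$.
\item If $n\geq2$ and $r\geq3$, then $V(n,r,\eta)\cap S(n,r)\not\subseteq P(n,r)$.
\item Let $h$ be an invariant metric on a rank-two vortex bundle over a three-fold $X\times\mathbb{CP}^1$, and let $F=i\Theta_h+t\Omega\otimes\Id$ with $t\geq0$. If $F^3=\eta\,\Id$ and $F$ is restricted-MA-semi-positive, then $F$ is restricted-MA-positive.
\end{enumerate}
\end{thm}

Positivity is an open condition and semi-positivity is a closed one. Hence (1) and (3) imply that the respective positivity conditions are preserved along \eqref{path}.

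\section{\textbf{Rank-2 bundles over surfaces}}\label{sec:rank2}

In this section we prove Theorem \ref{main}(1). Let $\sigma_0=\Id$, and let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. The latter form a basis of the trace-free Hermitian $2\times2$ matrices and satisfy $\sigma_j\sigma_k+\sigma_k\sigma_j=2\delta_{jk}\Id$. Write
\[
F=\omega\,\Id+\sum_{j=1}^3f_j\sigma_j,\qquad \alpha=\sum_{j=0}^3\alpha_j\sigma_j,
\]
where $\omega$ and the $f_j$ are real $(1,1)$-forms and the $\alpha_j$ are $(1,0)$-forms. Then
\begin{equation}\label{square}
F^2=\Big(\omega^2+\sum_{j=1}^3f_j^2\Big)\Id+2\sum_{j=1}^3\omega f_j\,\sigma_j
\end{equation}
and
\begin{equation}\label{Qpauli}
\begin{split}
Q_F(\alpha)&=\sum_{j,k=0}^3i\alpha_j\wedge\bar\alpha_k\,\Tr\big((\sigma_j\sigma_k+\sigma_k\sigma_j)F\big)\\
&=4\omega\sum_{j=0}^3i\alpha_j\wedge\bar\alpha_j+8\re\sum_{j=1}^3f_j\,i\alpha_0\wedge\bar\alpha_j.
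\end{split}
\end{equation}

Suppose that $F^2=\eta\,\Id$ and $Q_F\geq0$. Taking $\alpha=\xi(\Id\pm\sigma_j)$, with $\xi$ an arbitrary $(1,0)$-form, gives $\omega\pm f_j\geq0$. Adding these two forms gives $\omega\geq0$, and multiplying them gives $f_j^2\leq\omega^2$. By \eqref{square}, $4\omega^2\geq\eta>0$, so $\omega>0$. We measure lengths with $\omega$, so that $2\omega\,i\xi\wedge\bar\xi=|\xi|^2\omega^2$.

By \eqref{square} again, $\omega f_j=0$. Thus $f_j$ has eigenvalues $\pm\lambda_j$ with respect to $\omega$, for some $\lambda_j\geq0$. Diagonalising each $f_j$ separately, we get
\[
f_j^2=-\lambda_j^2\omega^2,\qquad
\left|\frac{2f_j\,i\alpha_0\wedge\bar\alpha_j}{\omega^2}\right|\leq\lambda_j|\alpha_0||\alpha_j|.
\]
The equation now reads $(1-\sum\lambda_j^2)\,\omega^2=\eta$, so $\sum\lambda_j^2<1$. Finally, \eqref{Qpauli} gives
\begin{equation}\label{sos}
\begin{split}
\frac{Q_F(\alpha)}{2\omega^2}&\geq\sum_{j=0}^3|\alpha_j|^2-2\sum_{j=1}^3\lambda_j|\alpha_0||\alpha_j|\\
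&=\Big(1-\sum_{j=1}^3\lambda_j^2\Big)|\alpha_0|^2+\sum_{j=1}^3\big(|\alpha_j|-\lambda_j|\alpha_0|\big)^2,
\end{split}
\end{equation}
which is positive unless $\alpha=0$. \qed

\begin{rem*}
The argument in \cite{BP24} needs only that $F^2$ be positive definite, and ours extends to that case too. The inequality $\Tr F^2>0$ gives $\omega>0$ as before. Let $c_j\pm\lambda_j$ be the eigenvalues of $f_j$, with $\lambda_j\geq0$, and regard $c,\lambda$ as vectors in $\mathbb R^3$. By \eqref{square}, the least eigenvalue of $F^2/\omega^2$ is $(1-|c|)^2-|\lambda|^2$. Testing $Q_F$ on $\xi(\Id+\sum v_j\sigma_j)$ for unit vectors $v\in\mathbb R^3$ gives $\omega+\sum v_jf_j\geq0$, so $|c|\leq1$. Therefore $|c|+|\lambda|<1$, and \eqref{sos} applies with $|c_j|+\lambda_j$ in place of $\lambda_j$.
\end{rem*}

\section{\textbf{Counterexamples in rank three and higher}}\label{sec:higher}

We next prove Theorem \ref{main}(2). Let $n\geq2$ and $r\geq3$, and put
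\[
\theta_{jk}=i\,dz^j\wedge d\bar z^k,\qquad\omega=\theta_{11}+\theta_{22},\qquad\psi=\sum_{j=3}^n\theta_{jj}.
\]
Scale the coordinates so that $\eta=(\omega+\psi)^n=\binom n2\omega^2\psi^{n-2}$. For $0\leq t\leq1$, define
\[
G_t=\omega\,\Id+2t\begin{pmatrix}t\theta_{11}&\theta_{12}&0\\ \theta_{21}&t\theta_{22}&0\\0&0&0_{r-2}\end{pmatrix},\qquad F_t=G_t+\psi\,\Id.
\]

\begin{prop}\label{example}
We have $F_t^n=\eta\,\Id$. Moreover, $Q_{F_t}(\alpha)=2(1-t)\eta$ for $\alpha=E_{13}\,dz^1+E_{23}\,dz^2$.
\end{prop}

\begin{proof}
The only non-zero products of two of the forms $\theta_{jk}$ with $j,k\leq2$ are $\theta_{11}\theta_{22}=-\theta_{12}\theta_{21}=\omega^2/2$. Hence $G_t^2=\omega^2\,\Id$, and $F_t^n=\binom n2G_t^2\psi^{n-2}=\eta\,\Id$.

Since $\alpha$ and $G_t$ involve only $z^1$ and $z^2$, each non-zero term of $Q_{F_t}(\alpha)$ contains $n-2$ factors $\psi$ and one factor $G_t$. As $\sum_{k=0}^{n-1}k=\binom n2$, we obtain
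\[
Q_{F_t}(\alpha)=\binom n2\psi^{n-2}\Big(\Tr(i\alpha\wedge G_t\wedge\alpha^*)+\Tr(i\alpha\wedge\alpha^*\wedge G_t)\Big).
\]
The first trace is $\omega\,(G_t)_{33}=\omega^2$. The second is $\sum_{j,k\leq2}\theta_{jk}(G_t)_{kj}=(1-2t)\omega^2$.
\end{proof}

The least eigenvalue of the Hermitian form $Q_{F_t}/\eta$ is continuous in $t$. It is positive at $t=0$, because $F_0=(\omega+\psi)\Id$. By Proposition \ref{example}, it is at most zero at $t=1$. So it vanishes at some $t\in(0,1]$, and this $F_t$ is a solution which is MA-semi-positive and not MA-positive. \qed

\section{\textbf{Rank-2 vortex bundles over three-folds}}\label{sec:vortex}

It remains to prove Theorem \ref{main}(3). We first recall the setting of \cite{BP24}, leaving the dimension arbitrary until the last step. Let $X$ be a compact K\"ahler manifold of dimension $m\geq1$, let $M=X\times\mathbb{CP}^1$, and put $n=m+1$. Let $w$ be the affine coordinate on $\mathbb{CP}^1$ and $\omega_{FS}=(1+|w|^2)^{-2}\,i\,dw\wedge d\bar w$. In \eqref{path} we take $\Omega=\omega_X+\kappa\,\omega_{FS}$, where $\omega_X$ is a K\"ahler form on $X$ and $\kappa>0$.

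\begin{defn*}[Vortex bundles]
Fix a positive line bundle $L$ on $X$, a holomorphic section $\phi$ of $L$, and positive integers $r_1,r_2$. The \emph{vortex bundle} is the extension $0\to V_1\to V\to V_2\to0$, where
\[
V_1=L^{r_1+1}\boxtimes\mathcal O(2r_2),\qquad V_2=L^{r_1}\boxtimes\mathcal O(2r_2+2),
\]
defined by the $\mathrm{Hom}(V_2,V_1)$-valued $(0,1)$-form $\beta=\phi\otimes(1+|w|^2)^{-2}\,dw\otimes d\bar w$. An \emph{invariant metric} on $V$ is an orthogonal sum $h_1\oplus h_2$, where each $h_j$ is the product of a metric on the factor from $X$ and the Fubini--Study metric on the factor from $\mathbb{CP}^1$.
\end{defn*}

The Chern connection and curvature of such a metric are given by the usual formulas for an extension:
\[
D_h=\begin{pmatrix}D_{h_1}&\beta\\-\beta^*&D_{h_2}\end{pmatrix},\qquad
\Theta_h=\begin{pmatrix}\Theta_{h_1}-\beta\wedge\beta^*&D^{1,0}\beta\\-D^{0,1}\beta^*&\Theta_{h_2}-\beta^*\wedge\beta\end{pmatrix}.
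\]
By $SU(2)$-symmetry it suffices to work at a point with $w=0$. In unitary frames there, $F=i\Theta_h+t\Omega\otimes\Id$ has the form
\begin{equation}\label{vortexF}
F=\begin{pmatrix}x+a\nu&i\ell\wedge d\bar w\\ i\,dw\wedge\bar\ell&y+b\nu\end{pmatrix},\qquad\nu=i\,dw\wedge d\bar w.
\end{equation}
Here $x,y$ are real $(1,1)$-forms and $\ell=D^{1,0}\phi$ is a $(1,0)$-form, all on the tangent space $\mathbb C^m$ of $X$. The scalars are $a=2r_2+|\phi|^2+t\kappa$ and $b=2r_2+2-|\phi|^2+t\kappa$. The subspace $W$ consists of the matrices
\begin{equation}\label{W}
\alpha=\begin{pmatrix}\xi&0\\c\,dw&\zeta\end{pmatrix},\qquad\xi,\zeta\in\Lambda^{1,0}(\mathbb C^m),\quad c\in\mathbb C.
\end{equation}
It contains $D_h^{1,0}\mathrm{diag}(u_1,u_2)$ for all functions $u_1,u_2$ on $X$.

From now on $F$ is any matrix of the form \eqref{vortexF} with $a,b\in\mathbb R$. The only further fact we shall need from the geometry is that $a>0$. For $0\leq\tau\leq1$, put
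\[
g=i\ell\wedge\bar\ell,\qquad x_\tau=\tau x+(1-\tau)y,\qquad\xi_\tau=\tau\xi+(1-\tau)\zeta.
\]
Note that $g\geq0$ and $g^2=0$.

\begin{lem}\label{powers}
For every $p\geq2$,
\begin{align*}
(F^p)_{11}&=x^p+p\,\nu\Big(ax^{p-1}-(p-1)\,g\int_0^1\tau\,x_\tau^{p-2}\,d\tau\Big),\\
(F^p)_{22}&=y^p+p\,\nu\Big(by^{p-1}-(p-1)\,g\int_0^1(1-\tau)\,x_\tau^{p-2}\,d\tau\Big).
\end{align*}
\end{lem}

\begin{proof}
Since $F_{12}^2=0$, a product $F_{1k_1}F_{k_1k_2}\cdots F_{k_{p-1}1}$ vanishes unless the indices equal to $2$ are consecutive. A block of $p-1-j\geq1$ such indices has $j+1$ possible positions. Using $F_{12}F_{21}=-g\nu$ and $\nu^2=0$, we find
\[
(F^p)_{11}=(x+a\nu)^p-g\nu\sum_{j=0}^{p-2}(j+1)x^jy^{p-2-j}.
\]
The beta integral gives $j+1=p(p-1)\binom{p-2}{j}\int_0^1\tau^{j+1}(1-\tau)^{p-2-j}\,d\tau$, which proves the first formula. The second is symmetric.
\end{proof}

The next lemma lets us read off $Q_F$ from the same formulas, by adding one variable.

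\begin{lem}\label{border}
Let $s$ be a new complex coordinate, let $\rho=i\,ds\wedge d\bar s$, and let $\widetilde F=F+i\alpha\wedge d\bar s+i\,ds\wedge\alpha^*$. Then $\Tr\widetilde F^{n+1}=-(n+1)\,Q_F(\alpha)\,\rho$.
\end{lem}

\begin{proof}
For degree reasons, each non-zero term of the trace contains $i\alpha\wedge d\bar s$ exactly once and $i\,ds\wedge\alpha^*$ exactly once. Moving the former to the front by cyclicity gives
\[
\Tr\widetilde F^{n+1}=(n+1)\sum_{k=0}^{n-1}\Tr\big((i\alpha\wedge d\bar s)\,F^k\,(i\,ds\wedge\alpha^*)\,F^{n-1-k}\big).
\]
Now use $d\bar s\wedge i\,ds=-\rho$.
\end{proof}

When $x,y>0$, we write $\langle\cdot,\cdot\rangle_\tau$ and $|\cdot|_\tau$ for the inner product and norm induced by $x_\tau$ on $(1,0)$-forms. We also write $|\cdot|_x=|\cdot|_1$ and $|\cdot|_y=|\cdot|_0$.

\begin{prop}\label{identity}
If $x,y>0$ and $\alpha$ is as in \eqref{W}, then
\begin{equation}\label{key}
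\begin{split}
Q_F(\alpha)={}&|\xi|_x^2\,(F^n)_{11}+|\zeta|_y^2\,(F^n)_{22}\\
&+n\,\nu\int_0^1\Big(\big|c-\langle\xi_\tau,\ell\rangle_\tau\big|^2+\delta_\tau|\ell|_\tau^2\Big)x_\tau^m\,d\tau,
\end{split}
\end{equation}
where $\delta_\tau=\tau|\xi|_x^2+(1-\tau)|\zeta|_y^2-|\xi_\tau|_\tau^2$. Moreover, $\delta_\tau\geq0$.
\end{prop}

\begin{proof}
For $\alpha\in W$, the matrix $\widetilde F$ is again of the form \eqref{vortexF}, with $\mathbb C^m$ replaced by $\mathbb C^m\times\mathbb C_s$. It has the same $a$ and $b$, and
\[
\tilde\ell=\ell+\bar c\,ds,\qquad\tilde x_\tau=x_\tau+i\xi_\tau\wedge d\bar s+i\,ds\wedge\bar\xi_\tau.
\]
Apply Lemma \ref{powers} to $\widetilde F$ with $p=n+1$. As $\tilde x^{n+1}=\tilde y^{n+1}=0$, Lemma \ref{border} gives
\begin{equation}\label{Qtilde}
Q_F(\alpha)\,\rho=\nu\Big(n\int_0^1\tilde g\,\tilde x_\tau^m\,d\tau-a\tilde x^n-b\tilde y^n\Big).
\end{equation}
Fix $\tau$ and choose coordinates with $x_\tau=\sum i\,dz^j\wedge d\bar z^j$. Write $\xi_\tau=\sum q_j\,dz^j$ and $\ell=\sum\ell_j\,dz^j$, and put $e_j=dz^j+\bar q_j\,ds$. Completing the square gives
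\[
\tilde x_\tau=\sum_{j=1}^m ie_j\wedge\bar e_j-|\xi_\tau|_\tau^2\,\rho,\qquad
\tilde\ell=\sum_{j=1}^m\ell_je_j+\overline{\big(c-\langle\xi_\tau,\ell\rangle_\tau\big)}\,ds.
\]
Thus $\tilde x_\tau$ is diagonal in the coframe $e_1,\dots,e_m,ds$, and
\[
\tilde x_\tau^n=-n|\xi_\tau|_\tau^2\,x_\tau^m\rho,\qquad
\tilde g\,\tilde x_\tau^m=\Big(\big|c-\langle\xi_\tau,\ell\rangle_\tau\big|^2-|\xi_\tau|_\tau^2|\ell|_\tau^2\Big)x_\tau^m\rho.
\]
Substitute these into \eqref{Qtilde}, using the first at $\tau=1$ and $\tau=0$. The result is
\begin{align*}
Q_F(\alpha)={}&n\,\nu\big(a|\xi|_x^2\,x^m+b|\zeta|_y^2\,y^m\big)\\
&+n\,\nu\int_0^1\Big(\big|c-\langle\xi_\tau,\ell\rangle_\tau\big|^2-|\xi_\tau|_\tau^2|\ell|_\tau^2\Big)x_\tau^m\,d\tau.
\end{align*}
On the other hand, $m\,g\,x_\tau^{m-1}=|\ell|_\tau^2\,x_\tau^m$, so Lemma \ref{powers} for $F$ with $p=n$ says that
\begin{align*}
n\,\nu\,ax^m&=(F^n)_{11}+n\,\nu\int_0^1\tau\,|\ell|_\tau^2\,x_\tau^m\,d\tau,\\
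n\,\nu\,by^m&=(F^n)_{22}+n\,\nu\int_0^1(1-\tau)\,|\ell|_\tau^2\,x_\tau^m\,d\tau.
\end{align*}
This proves \eqref{key}.

Finally, $|\xi|_x^2=\max_{v\in\mathbb C^m}\big(2\re\xi(v)-\|v\|_x^2\big)$, where $\|v\|_x^2=-i\,x(v,\bar v)$. This is a maximum of real-linear functions of the pair $(x,\xi)$. It is therefore convex in $(x,\xi)$, which means that $\delta_\tau\geq0$.
\end{proof}

\begin{thm}\label{alldim}
Let $F$ be of the form \eqref{vortexF}, in any dimension $n\geq2$. If $F^n=\eta\,\Id$ and $x,y\geq0$, then $x,y>0$ and $F$ is restricted-MA-positive.
\end{thm}

\begin{proof}
Since $g\,x_\tau^{m-1}\geq0$, Lemma \ref{powers} with $p=n$ gives $ax^m>0$ and $by^m>0$. So $x$ and $y$ are non-degenerate, and hence positive. Every term of \eqref{key} is now non-negative. If $Q_F(\alpha)=0$, the first two terms give $\xi=\zeta=0$, and then the integral gives $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
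By Theorem \ref{alldim}, it suffices to show that $x,y\geq0$. Since $n=3$, the definition of $Q_F$ gives
\[
Q_F(\xi E_{11})=i\xi\wedge\bar\xi\,\big(3(F_{11})^2+2F_{12}F_{21}\big)=2\,i\xi\wedge\bar\xi\,(3ax-g)\,\nu.
\]
Semi-positivity therefore implies $3ax\geq g$, and likewise $3by\geq g$. As $a>0$, we get $x\geq0$. By Lemma \ref{powers}, the inequality $(F^3)_{22}>0$ reads
\[
3by^2-2gy>gx\geq0.
\]
This excludes $b=0$, since in that case $3by\geq g$ would force $g=0$. Combined with
\[
0\leq(3by-g)^2=3b\,(3by^2-2gy),
\]
it also excludes $b<0$. Hence $b>0$ and $y\geq g/(3b)\geq0$.
\end{proof}

\begin{rem*}
Theorem \ref{alldim} also gives a preservation statement over a base $X$ of any dimension. Consider invariant solutions of \eqref{path}, for $t$ in an interval, whose curvature depends continuously on $t$. At each point of $M$, the set of $t$ for which $x,y\geq0$ is closed, and by Theorem \ref{alldim} it is open. So if $x,y\geq0$ on $X$ for one value of $t$, then every solution on the path is restricted-MA-positive.
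\end{rem*}

\end{document}
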